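\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Core}{\operatorname{Core}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\ent}{\mathsf h}
\newcommand{\xBP}{x_{\mathrm{BP}}}
\newcommand{\epsBP}{\epsilon_{\mathrm{BP}}}
\newcommand{\epsMAP}{\epsilon_{\mathrm{MAP}}}
\newcommand{\epsres}{\epsilon_{\mathrm{res}}}
\newcommand{\wex}{w_{\mathrm{ex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Linear Row Weight Is Necessary and Sufficient to Improve the
Peeling Threshold of Random Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

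\begin{document}
\maketitle

\begin{abstract}
We ask which redundant parity checks allow the peeling decoder of a random
regular low-density parity-check (LDPC) code of length $n$ to work above its
belief-propagation (BP) threshold on the binary erasure channel.  Zhu showed
that checks of weight up to a certain multiple of $\log n$ do not.  We prove
that, to exceed the BP threshold by $\Delta$ while staying below the maximum
a posteriori threshold, $e^{\Theta(\Delta n)}$ checks of weight
$\Theta(\Delta n)$ are necessary and sufficient.  With fewer checks of that
weight, and any number of lighter ones, the decoder gains only a bounded
number of symbols.  Hence a weight limit $W_n$ leaves the threshold unchanged
if and only if $\liminf W_n/n=0$.  The row weight needed to peel every
uniquely decodable pattern is $\Theta(n)$, which answers a question of Zhu.
In the limit of large degrees at fixed rate, we determine the exact tradeoff
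between weight and erasure probability, and show that the latter row weight
is half the dimension of the code.
\end{abstract}

\section{Introduction}

On the binary erasure channel (BEC), maximum-likelihood (ML) decoding of a
linear code amounts to solving a linear system in the erased symbols.
Belief propagation (BP) uses only the equations that have a single unknown
left, and is therefore called peeling.  It is fast for low-density
parity-check (LDPC) codes, but it halts on stopping sets, many of which the
full linear system would resolve~\cite{Di,RU}.

Redundant rows in the parity-check matrix destroy stopping sets without
changing the code~\cite{SV,HT,HS,Yak}.  For every binary $[n,k]$ code,
peeling can be made equal to ML decoding with $2^{n-k-1}$ rows~\cite{HT}, or
with rows of weight at most $k+1$~\cite{HS,WA}.  One may hope that a code
with sparse checks needs much less.

Zhu~\cite{Zhu} recently gave a lower bound for random $(\ell,r)$-regular
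codes.  For an explicit $c_*=c_*(\ell,r)$ and any $\gamma>0$, supplying all
dual words of weight at most $(c_*-\gamma)\log n$ leaves the threshold at its
BP value $\epsBP$ and leaves a uniquely decodable stopping set of linear
size.  The order of the weight required for ML performance was left open
there, between $\log n$ and $n$.

In this paper, we determine the order of both the weight and the number of
the required checks.  To decode at erasure probability $\epsBP+\Delta$, one
needs $e^{\Theta(\Delta n)}$ rows of weight $\Theta(\Delta n)$, and these
suffice.  The constants depend only on $(\ell,r)$.  In particular, the
threshold theorem of~\cite{Zhu} holds for every weight limit $o(n)$ and fails
for every linear one.  It also holds with no weight limit when the matrix has
$e^{o(n)}$ rows.  ML performance requires weight $\Theta(n)$.  When the
degrees grow at fixed rate we obtain exact constants, and the bound $k+1$
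turns out to be too large by a factor of two.

The closest earlier work is~\cite{Zhu}.  We adopt its definitions, and
Lemma~\ref{lem:local} adapts its localization argument to linear weights.
Limits of redundant checks and of relaxation hierarchies for
linear-programming decoding were proved by Bazzi and Audah~\cite{BA} and by
Ghazi and Lee~\cite{GL}.

Several other ideas have precedents.  The subcriticality of the degree-two
nodes in a core was used for random linear equations by Achlioptas and
Molloy~\cite{AM} and by Ibrahimi et al.~\cite{IKKM}, and is used
in~\cite{Zhu}.  Our sufficiency proof treats a few symbols as formal
unknowns, as in the guessing and Maxwell decoders~\cite{PF,MMU}; the
additional task is to keep the resulting dual words light.  For large degrees
we use a width argument in the style of Ben-Sasson and Wigderson~\cite{BW},
and a comparison with random linear codes in the style of Mosheiff et
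al.~\cite{MRRSW}.

Section~\ref{sec:model} fixes the notation, Section~\ref{sec:results} states
the results, and Section~\ref{sec:proofs} proves them.
Section~\ref{sec:conclusion} lists what remains open.  The appendix contains
the supporting estimates.

\section{Redundant parity checks under weight and size constraints}
\label{sec:model}

Let $3\le\ell<r$, and let $G_n$ be a uniformly random simple Tanner graph
with $n$ variables of degree $\ell$ and a set $F$ of $m=\ell n/r$ checks of
degree $r$.  Write $H_0$ for its parity-check matrix, $C_n$ for its code, and
$k_n=\dim C_n$.  For $J\subseteq F$, let $h_J\in C_n^\perp$ be the binary sum
of the rows in $J$.  We identify binary vectors with their supports.  We
write $\ent$ for the binary entropy in bits, and ``whp'' for ``with
probability tending to one as $n\to\infty$''.

A \emph{stopping set} of a matrix $H$ is a set that no row meets exactly
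once.  Peeling from an erasure set $E$ ends at $\Core_H(E)$, the largest
stopping set inside $E$.  The set $E_\epsilon$ contains each coordinate
independently with probability $\epsilon$, independently of $G_n$.  A
\emph{redundant matrix} is a matrix with distinct rows in $C_n^\perp$.  It
may depend arbitrarily on $G_n$, but not on the erasures.

Following~\cite{Zhu}, let $H_{\le W}(C_n)$ consist of all nonzero dual words
of weight at most $W$.  For a sequence $W_\bullet=(W_n)$, put
\[
 \epsres(W_\bullet):=\sup\Bigl\{\epsilon:\
 n^{-1}\bigl|\Core_{H_{\le W_n}(C_n)}(E_\epsilon)\bigr|
 \xrightarrow{\Prob}0\Bigr\}.
\]
With all dual words available, the core is the set of erased coordinates that
the received word does not determine.  The corresponding threshold is the
maximum a posteriori threshold $\epsMAP$.  It is known that
$\epsBP<\epsMAP\le\ell/r$~\cite{RU,KRU}.

A set is \emph{coverable} if the columns of $H_0$ that it indexes are
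linearly independent.  A parity-check matrix is \emph{ML-exact} if peeling
recovers every coverable set.  The least possible maximum row weight of such
a matrix is $\wex(C_n)$.  Equivalently, $\wex(C_n)$ is the least $W$ for
which every nonempty coverable set meets some dual word of weight at most $W$
exactly once.

We will need the behavior of density evolution near the threshold.  For
$0<z<1$, set
\[
 y(z):=1-(1-z)^{r-1},\qquad
 \chi(z):=\frac{z}{y(z)^{\ell-1}},\qquad
 \nu(z):=(\ell-1)\frac{zy'(z)}{y(z)}
 =\frac{(\ell-1)(r-1)}{\sum_{i=0}^{r-2}(1-z)^{-i}}.
\]
The positive fixed points of density evolution solve $\chi(z)=\epsilon$.  We
have $\chi'/\chi=(1-\nu)/z$ and $\nu'<0$, and $\nu$ decreases from $\ell-1$
to $0$.  So $\chi$ has a unique minimum $\epsBP=\chi(\xBP)$, where
$\nu(\xBP)=1$ and $\chi''(\xBP)>0$.  For $\epsBP\le\epsilon\le\epsMAP$,
density evolution converges to the solution $x\ge\xBP$.  Write
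\[
 y:=y(x),\qquad \Delta:=\epsilon-\epsBP,\qquad \delta:=1-\nu(x).
\]
On this compact range, $\delta$ is comparable to $x-\xBP$ and $\Delta$ to
$(x-\xBP)^2$.  Hence, with constants depending only on $(\ell,r)$,
\begin{equation}
 \delta^2=\Theta(\Delta).\label{eq:scale}
\end{equation}

\section{Main results}
\label{sec:results}

The first theorem limits the number of heavy rows and places no restriction
on the light ones.

\begin{theorem}\label{thm:nec}
There is $c_-=c_-(\ell,r)>0$ with the following property.  Let
$\epsilon=\epsBP+\Delta\in(\epsBP,\epsMAP]$, and let $H_n$ be any redundant
matrix with at most $e^{c_-\Delta n}$ rows of weight greater than
$c_-\Delta n$.  Then
\[
 \bigl|\Core_{H_0}(E_\epsilon)\setminus\Core_{H_n}(E_\epsilon)\bigr|
\]
is bounded in probability as $n\to\infty$.
\end{theorem}

Both occurrences of $\Delta n$ have the right order.

\begin{theorem}\label{thm:suf}
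There is $c_+=c_+(\ell,r)<\infty$ with the following property.  For every
$\epsilon=\epsBP+\Delta\in(\epsBP,\epsMAP)$ there is a redundant matrix $H_n$
that has, for large $n$, at most $e^{c_+\Delta n}$ rows, all of weight at
most $c_+\Delta n$, and that satisfies $\Core_{H_n}(E_\epsilon)=\varnothing$
whp.
\end{theorem}

Together they describe the threshold for every weight limit.

\begin{corollary}\label{cor:threshold}
Let $r\le W_n\le n$ and $\omega:=\liminf W_n/n$.  Then
\[
 \min\Bigl\{\epsBP+\frac{\omega}{c_+},\ \epsMAP\Bigr\}
 \le\epsres(W_\bullet)\le
 \min\Bigl\{\epsBP+\frac{\omega}{c_-},\ \epsMAP\Bigr\}.
\]
In particular, $\epsres(W_\bullet)=\epsBP$ if and only if $\omega=0$.
\end{corollary}

The next corollary strengthens the statements on ML-exactness in~\cite{Zhu}.

\begin{corollary}\label{cor:wex}
There is $c=c(\ell,r)>0$ such that whp $H_{\le cn}(C_n)$ has a coverable
stopping set of size at least $cn$, and every ML-exact parity-check matrix
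for $C_n$ has more than $e^{cn}$ distinct rows of weight greater than $cn$.
In particular, $cn<\wex(C_n)\le k_n+1$ whp.
\end{corollary}

For large degrees we can identify the constants.  Given a rate
$\rho\in(0,1)$ and $0<\epsilon<1-\rho$, let $\omega_\rho(\epsilon)$ be the
solution $\omega\in(0,(1-\epsilon)/2)$ of
\[
 (1-\epsilon)\,\ent\Bigl(\frac{\omega}{1-\epsilon}\Bigr)=\rho .
\]
This function tends to $\rho/2$ as $\epsilon$ approaches the capacity limit
$1-\rho$.

\begin{theorem}\label{thm:large}
Fix a rational $\rho\in(0,1)$, $\epsilon\in(0,1-\rho)$ and $\gamma>0$.  For
every sufficiently large $\ell$ such that $r=\ell/(1-\rho)$ is an integer,
the following hold whp.
\begin{enumerate}
\item[(a)] If $W\ge(\omega_\rho(\epsilon)+\gamma)n$, peeling with
$H_{\le W}(C_n)$ recovers all of $E_\epsilon$.
\item[(b)] If $W\le(\omega_\rho(\epsilon)-\gamma)n$, it recovers at most
$\gamma n$ coordinates of $E_\epsilon$.
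\item[(c)] $|\wex(C_n)-k_n/2|\le\gamma n$.
\end{enumerate}
\end{theorem}

\section{Proofs of the main results}
\label{sec:proofs}

All probability estimates are made in the configuration model, where the
half-edges of the two sides are matched uniformly.  Degrees and peeling steps
count edges with multiplicity, and row sums are taken over $\F_2$.  For fixed
degrees the graph is simple with probability bounded away from
zero~\cite{BS}.  Statements that hold whp, and bounds in probability,
therefore pass to $G_n$.

We use one standard fact about bounded-degree configuration models.  The
fraction of nodes or half-edges with a given bounded-radius neighborhood
converges in probability to the corresponding probability on the
Galton--Watson tree~\cite{RU}.  We call this \emph{local convergence}.
Lemmas stated without proof are proved in the appendix.

\subsection{The Tanner graph and its residual}

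Let $d_J(v)$ be the number of edges between a variable $v$ and a set $J$ of
checks.

\begin{lemma}\label{lem:sparse}
For every $\kappa>0$ there is $\eta>0$ such that whp
\begin{enumerate}
\item[(i)] $\sum_v(d_J(v)-1)_+\le(1+\kappa)|J|$ whenever $|J|\le\eta n$;
\item[(ii)] $H_0$ has no nonempty stopping set of size at most $\eta n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:local}
For every $\eta>0$ there is $\omega_0>0$ such that whp every dual word of
weight at most $\omega_0n$ equals $h_J$ for some $|J|\le\eta n$.  Moreover,
$k_n=n-m+o(n)$ whp.
\end{lemma}

Through Section~\ref{sec:suf}, let $\epsilon\in(\epsBP,\epsMAP]$,
$E:=E_\epsilon$ and $R:=\Core_{H_0}(E)$.  A check is \emph{active} if it has
an edge to $R$.  Let $A$ be the set of active checks, and let $M_d$ count
those with exactly $d$ edges to $R$.  Put $N:=|R|$ and $L:=\ell N$.  A
\emph{port} is a half-edge of an active check that is not matched to $R$.
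Define
\[
 \bar R:=\{v:\text{ all checks adjacent to $v$ are active}\},\qquad
 B:=\bar R\setminus R.
\]
Adding an erased variable of $\bar R$ to $R$ gives a stopping set, so
$R=E\cap\bar R$.  Let $R_t$ be the set still erased after $t$ parallel rounds
of peeling.  Finally, let $\cF$ record $E$, $R$, the set of check half-edges
matched to $R$, and all edges at inactive checks.

\begin{lemma}\label{lem:residual}
Put $a_0:=\xBP y(\xBP)$.
\begin{enumerate}
\item[(i)] In probability, $N/n\to xy\ge a_0$ and
\[
 \frac{dM_d}{L}\to\pi_d:=\frac1y\binom{r-1}{d-1}x^{d-1}(1-x)^{r-d},
 \qquad 2\le d\le r.
\]
In particular, $(\ell-1)\pi_2=1-\delta$.  Also $|B|\ge a_1n$ whp, for a
constant $a_1=a_1(\ell,r)\in(0,1)$.
\item[(ii)] For each $\gamma>0$ there is $t$, independent of $\epsilon$, such
that $|R_t\setminus R|\le\gamma n$ whp.
\item[(iii)] The set $B$ is determined by $\cF$.  Given $\cF$, the matching
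of the half-edges of $R$ and the matching of the ports are uniform and
independent.
\end{enumerate}
\end{lemma}

A \emph{witness} for $v\in R$ is a set $J\subseteq A$ with $h_J\cap R=\{v\}$.
Its \emph{length} is the number of edges between $J$ and $R$, which lies
between $2|J|$ and $r|J|$.  Both main theorems come from showing that, apart
from boundedly many exceptions, the shortest witnesses have length of order
$\delta^2n$.

\subsection{Necessity of many heavy checks}

\begin{lemma}\label{lem:count}
Let $Z_t$ be the number of witnesses of length $t$.  There is
$c_0=c_0(\ell,r)$ such that whp
\[
 \E[Z_t\mid\cF]\le c_0t^{5/2}
 \exp\Bigl\{-\frac{\delta t}{4}+c_0t\sqrt{t/n}\Bigr\}
 \qquad\text{for all }1\le t\le N.
\]
\end{lemma}

We deduce that a useful dual word must be heavy even on the set $B$ alone.

\begin{proposition}\label{prop:structure}
There are $\omega_0,c_1>0$, depending only on $(\ell,r)$, and a random set
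$D\subseteq R$ whose size is bounded in probability, such that whp every
$h\in C_n^\perp$ satisfies
\[
 \wt(h)\le\omega_0n\ \text{ and }\ |h\cap(R\setminus D)|=1
 \quad\Longrightarrow\quad |h\cap B|\ge c_1\Delta n.
\]
\end{proposition}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:sparse} with $\kappa:=a_1/16$, and decrease
it so that $\eta\le a_0/2$ and $c_0\sqrt\eta\le a_1/32$.  Put
$t_*:=\min\{\eta,(\delta/8c_0)^2\}\,n$.  Let $D$ be the set of variables that
have a witness of length at most $t_*$, and let $U$ be the union of all such
witnesses.  For $t\le t_*$ the bound of Lemma~\ref{lem:count} is at most
$c_0t^{5/2}e^{-\delta t/8}$.  Since
$|D|,|U|\le\sum_{t\le t_*}tZ_t$, both sizes are bounded in probability.

We claim that whp every witness $J$ of length $t\in(t_*,\eta n]$ satisfies
\begin{equation}
 |h_J\cap B|\ge a_1t/8.\label{eq:ports}
\end{equation}
Given $\cF$, the witnesses depend only on the matching of $R$.  The ports
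matched to $B$ form an independent uniform subset of density at least $a_1$.
For a witness with at least $t/2$ ports, the hypergeometric Chernoff bound
shows that fewer than $a_1t/4$ of them lead to $B$ with probability at most
$e^{-a_1t/16}$.  The conditional expected number of witnesses for which this
happens is at most
\[
 \sum_{t_*<t\le\eta n}c_0t^{5/2}e^{c_0\sqrt\eta\,t-a_1t/16}=o(1).
\]

Now take any witness $J$ of length $t$ in this range.  All variables of $R$
except one have even $d_J(v)$, so $R$ contributes at least $(t-1)/2$ to the
sum in Lemma~\ref{lem:sparse}(i).  This has two consequences for large $n$.
First, $|J|\ge(t-1)/(2+2\kappa)$.  As $r\ge4$, the number $r|J|-t$ of ports
of $J$ is at least $t/2$, so at least $a_1t/4$ of them lead to $B$.  Second,
since $|J|\le t/2$, the variables outside $R$ contribute at most $\kappa t$
to the sum.  Hence at most $2\kappa t=a_1t/8$ ports of $J$ lead to variables
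with $d_J(v)\ge2$.  This proves~\eqref{eq:ports}.

Choose $\omega_0$ by Lemma~\ref{lem:local} with $\eta/(2r)$ in place of
$\eta$.  Suppose that $\wt(h)\le\omega_0n$ and $h\cap(R\setminus D)=\{v\}$,
and write $h=h_J$ with $|J|\le\eta n/(2r)$.  Deleting the inactive checks
from $J$ does not change $h_J$ on $\bar R$.  Next add, modulo two, a witness
contained in $U$ for each element of $h\cap D$.  The result is a witness for
$v$ with at most $|J|+|U|$ checks, hence whp of length at most $\eta n$.  Its
length exceeds $t_*$ because $v\notin D$.  By~\eqref{eq:ports},
$|h\cap B|\ge a_1t_*/8-r|U|$.  Now apply~\eqref{eq:scale}.
\end{proof}

The next lemma says that a row fixed in advance is unlikely to meet $\bar R$
often while nearly avoiding $R$.

\begin{lemma}\label{lem:harris}
For a fixed graph, a fixed vector $h$ and any $w>0$,
\[
 \Prob\bigl\{|h\cap\bar R|\ge w,\ |h\cap R|\le\epsilon w/2\bigr\}
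 \le e^{-\epsilon w/8}.
\]
\end{lemma}

\begin{proof}
Fix $A_0\subseteq F$, and let $V_0$ be the set of variables whose checks all
lie in $A_0$.  We claim that $A=A_0$ if and only if
\begin{enumerate}
\item[(1)] every check of $A_0$ has at least two edges to $E\cap V_0$, and
\item[(2)] $E\setminus V_0$ can be completely peeled using checks outside
$A_0$.
\end{enumerate}
If $A=A_0$, then $R=E\cap V_0$, and peeling never uses an active check.  This
gives (1) and (2).  Conversely, (1) makes $E\cap V_0$ a stopping set with
neighborhood $A_0$.  Checks outside $A_0$ do not meet $V_0$, so (2) shows
that this stopping set is $R$.

Event (2) depends only on $E\setminus V_0$, and event (1) is increasing in
$E\cap V_0$.  By Harris's inequality~\cite{Harris}, increasing events of a
product measure are positively correlated.  So, given $A=A_0$, the variable
$|h\cap R|=|h\cap E\cap V_0|$ stochastically dominates
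$\Bin(|h\cap V_0|,\epsilon)$.  Apply the Chernoff bound for each $A_0$ with
$|h\cap V_0|\ge w$, and average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
It suffices to show that whp no row of $H_n$ meets $R\setminus D$ exactly
once, for then $R\setminus D\subseteq\Core_{H_n}(E)$.  Whp any such row $h$
has $|h\cap R|\le|D|+1\le\sqrt n$.  Take
$c_-<\min\{\omega_0,\epsBP c_1/8\}$.

Rows of weight at most $c_-\Delta n$ are excluded by
Proposition~\ref{prop:structure}.  If $c_-\Delta n<\wt(h)\le\omega_0n$, the
same proposition forces $|h\cap\bar R|\ge c_1\Delta n$.  Fix the graph, and
hence $H_n$.  By Lemma~\ref{lem:harris}, the probability that one of these
rows has $|h\cap\bar R|\ge c_1\Delta n$ and $|h\cap R|\le\sqrt n$ is at most
$e^{c_-\Delta n-\epsBP c_1\Delta n/8}=o(1)$.

It remains to treat rows with $\wt(h)>\omega_0n$.  Choose $t$ by
Lemma~\ref{lem:residual}(ii) with $\gamma=a_0\omega_0/4$.  Whp all but $o(n)$
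variables have a tree neighborhood of radius $2t$; fix such a graph.  By
density evolution, each of these variables lies in $R_t$ with probability at
least $a_0$.  So $\E|h\cap R_t|\ge(a_0\omega_0-o(1))n$.  Changing one erasure
changes $|h\cap R_t|$ by at most a constant depending on $(\ell,r,t)$.  The
bounded differences inequality gives
\[
 \Prob\{|h\cap R_t|<a_0\omega_0n/2\}\le e^{-c_2n}
\]
with $c_2=c_2(\ell,r)>0$.  If also $c_-<c_2$, a union bound shows that whp
every such row has $|h\cap R|\ge a_0\omega_0n/4$.  These rows are therefore
excluded too.
\end{proof}

\subsection{Sufficiency of checks of weight proportional to the gap}
\label{sec:suf}

We will set aside some checks of residual degree three.  The next lemma shows
that a source of known symbols of order $\delta^2$ still carries peeling
through the bottleneck of density evolution.  For $\xi,\beta\ge0$, put
\[
 \psi(u):=\sum_{d=2}^r\pi_du^{d-1}-3\xi u^2,\qquad
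 g_\beta(u):=1-\bigl(1-\psi(u)-\beta\bigr)^{\ell-1}.
\]

\begin{lemma}\label{lem:bottleneck}
For each $\theta\in(0,1)$ there are $\xi,c_3,\delta_0>0$ such that, if
$\delta\le\delta_0$ and $c_3\delta^2\le\beta\le\xi$, then $3\xi<\pi_3$ and
\[
 g_\beta(u)\ge u+\beta/c_3\qquad\text{for }0\le u\le1-\theta.
\]
\end{lemma}

\begin{lemma}\label{lem:chains}
Let $1\le\lambda\le1/(4\delta)$ be an integer.  Consider a Galton--Watson
tree with offspring law $\Bin(\ell-1,\pi_2)$, and mark its vertices
independently with probability $\lambda^{-2}$.  The tree reaches generation
$j$ with probability at most $4/(j+4)$.  The probability $p$ that one of the
generations $\lambda+1,\dots,2\lambda$ contains a mark satisfies
$1/(16\lambda)\le p\le1/\lambda$.
\end{lemma}

\begin{proposition}\label{prop:finish}
There are $\delta_1,c_4>0$, depending only on $(\ell,r)$, such that the
following holds whp when $\delta\le\delta_1$.  After deleting from $R$ every
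variable that has a witness with at most $c_4\delta^2n$ checks, peeling with
$H_0$ recovers the rest of $R$.
\end{proposition}

\begin{proof}
Take $\eta<1$ from Lemma~\ref{lem:sparse}(ii), and apply
Lemma~\ref{lem:bottleneck} with $\theta:=\eta/2$.  Fix $\kappa\in(0,1/4]$
with $\kappa^2\le\xi/(256c_3)$, and fix $K\ge1$ with
$(K/48)^3\xi a_0/2>7$.  Put
\[
 \lambda:=\lfloor\kappa/\delta\rfloor,\qquad \tau:=K/\lambda .
\]
Choose $\delta_1\le\delta_0$ so small that $\lambda\ge1$ and
$\tau\le1-\theta$.  The choice of $\kappa$ gives
\begin{equation}
 \frac{\xi}{256\lambda^2}\ge c_3\delta^2.\label{eq:source}
\end{equation}

Condition on $\cF$, and work in the graph on $R\cup A$.  By
Lemma~\ref{lem:residual}, this is a configuration model.  Fix three disjoint
sets $F_1,F_2,F_3$ of $b:=\lfloor\xi L/3\rfloor$ checks of degree three each.
Whp $b\ge\xi a_0n/2$.  Call the other active checks \emph{ordinary}.  Their
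limiting degree polynomial from the edge perspective is $\psi$, and each
$F_i$ carries a fraction $\xi+o(1)$ of the edges.

\emph{Step 1: few unknowns.}  Mark each variable of $R$ independently with
probability $\lambda^{-2}$.  A \emph{chain} is a path between two variables
that uses only checks of degree two.  The sum of its checks, restricted to
$R$, is supported on its two ends.  An \emph{anchor} is a marked variable at
which a chain with $\lambda$ checks starts.  By Lemma~\ref{lem:chains}, the
root of the limiting tree is an anchor with probability at most
\[
 \lambda^{-2}\,\ell\pi_2\,\frac{4}{\lambda+3}\le\frac6{\lambda^3}.
\]
So whp the set $X$ of anchors satisfies $|X|\le7n/\lambda^3$.

\emph{Step 2: many variables have short expressions in the anchors.}  A
\emph{certificate} for $v$ is a set $J\subseteq A$ such that, on $R$, we have
$h_J=e_v+\phi$ with $\phi\in\F_2^X$.  Here $e_v$ is the unit vector at $v$.
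We build certificates recursively on the tree that hangs from a variable when
one of its half-edges is removed.

A variable is \emph{anchored} if a descending chain with between $\lambda+1$
and $2\lambda$ checks joins it to a marked variable.  This has probability
$p$.  The marked variable is then an anchor, so the chain is a certificate.
No variable is \emph{resolved} at time $0$.  A variable is resolved at time
$t+1$ if it has a child check $f$ of one of the following kinds:
\begin{itemize}
\item $f\in F_1$ and both children of $f$ are anchored;
\item $f$ is ordinary and all children of $f$ are resolved at time $t$.
\end{itemize}
Its certificate is the sum modulo two of $\{f\}$ and the certificates of
those children, for the first such $f$.

Distinct subtrees are independent.  So the probability $u_t$ of being
resolved satisfies $u_0=0$ and $u_{t+1}=g_\beta(u_t)$, with
$\beta:=\xi p^2$.  By Lemma~\ref{lem:chains} and~\eqref{eq:source},
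Lemma~\ref{lem:bottleneck} applies.  The first time $T$ with $u_T\ge\tau$
therefore satisfies
\[
 \tau T\le\tau+c_3\tau^2/\beta\le1+256c_3K^2/\xi.
\]
Let $s_t$ be the expected size of the certificate at time $t$, counting zero
for an unresolved variable.  Summing over the child checks gives
\[
 s_{t+1}\le(\ell-1)\bigl[\beta(4\lambda+1)+\psi(u_t)+\psi'(u_t)s_t\bigr].
\]
For $t<T$ we have $\beta(4\lambda+1)\le5\tau$, $\psi(u_t)\le\tau$ and
$(\ell-1)\psi'(u_t)\le1+\ell r\tau$.  Hence
$1+s_{t+1}\le(1+\ell(r+6)\tau)(1+s_t)$.  It follows that $s_T\le S$ for a
constant $S=S(\ell,r)\geq1$, independent of $\delta$.  By Markov's
inequality, with probability at least $\tau/2$ the root is resolved at time
$T$ with a certificate of size at most $\Lambda:=2S/\tau$.

Expose the marks and all edges at ordinary checks and at $F_1$.  This
determines $X$ and all the certificates just constructed.  Let $\Pi$ be the
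set of the $6b$ variable half-edges that remain unmatched.  By local
convergence, whp a set $P\subseteq\Pi$ with $|P|\ge\tau|\Pi|/3$ consists of
half-edges $a$ whose variable $v(a)$ has such a certificate $J_a$ of size at
most $\Lambda$.  Write $h_{J_a}=e_{v(a)}+\phi_a$ on $R$.

\emph{Step 3: solving for the unknowns.}  Expose the edges at $F_2$.  Suppose
that $f\in F_2$ is matched to $a,a',a''\in P$.  Then the sum of $\{f\}$,
$J_a$, $J_{a'}$ and $J_{a''}$ has at most $3\Lambda+1$ checks, and it
generates $\phi_a+\phi_{a'}+\phi_{a''}$ on $R$.  Let $\Phi\le\F_2^X$ be the
span of these vectors, and let $P^*:=\{a\in P:\phi_a\in\Phi\}$.  Every vector
of $\Phi$ is a sum of at most $|X|$ of the generators.  So, for $a\in P^*$,
the variable $v(a)$ has a witness with at most
\[
 \Lambda+|X|(3\Lambda+1)=O(n/\lambda^2)\le c_4\delta^2n
\]
checks, for a suitable $c_4=c_4(\ell,r)$.

We claim that $|P\setminus P^*|\le|P|/8$ whp.  For $z\in\F_2^X$, let
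$P_z:=\{a\in P:\langle z,\phi_a\rangle=1\}$.  These sets are determined
before $F_2$ is exposed.  If $z$ is uniform in $\Phi^\perp$, each
$a\in P\setminus P^*$ lies in $P_z$ with probability $1/2$.  Thus, if the
claim fails, some $z\in\Phi^\perp$ has $|P_z|\ge|P|/16\ge\tau|\Pi|/48$.  For
this $z$, no check of $F_2$ has all three partners in $P_z$.

Fix any $z$ with $q:=|P_z|/|\Pi|\ge\tau/48$.  The half-edges of
$F_2\cup F_3$ matched to $P_z$ form a uniform subset of size $6bq$.  This is
an independent $q$-sample conditioned on its most likely size, an event of
probability at least $1/(6b+1)$.  So the probability that no check of $F_2$
has all its partners in $P_z$ is at most $(6b+1)(1-q^3)^b$.  A union bound
over $z$ gives
\[
 2^{7n/\lambda^3}(6b+1)\exp\bigl\{-(K/48)^3\,b/\lambda^3\bigr\}=o(1)
\]
by the choice of $K$.  This proves the claim.

\emph{Step 4: ordinary peeling finishes.}  The $3b$ half-edges left for $F_3$
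form a uniform half of $\Pi$, so whp they include $(1/2-o(1))|P|$ elements of
$P$.  By Step 3 they include at least $|P|/4$ elements of $P^*$, which is a
fraction at least $\tau/6$ of them.  Expose the partners of the first two
half-edges of each check in $F_3$.  Call the check \emph{primed} if both are
in $P^*$.  Whp at least $b':=\lfloor\tau^2b/40\rfloor$ checks are primed.
Once the variables with short witnesses are deleted, each primed check
recovers its third neighbor.

Let $O$ be the set of the $b$ half-edges still unmatched.  Select $b'$ checks
of $F_3$, taking primed ones first, and let $O'\subseteq O$ be the set of
their third partners.  Given everything exposed so far, $O'$ is a uniform
$b'$-subset of $O$.  Given only the edges at ordinary checks, $O$ is a
uniform $b$-subset of the $9b$ other variable half-edges.  Hence, given only
those edges, $O'$ is a uniform $b'$-subset of these $9b$ half-edges.

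The ordinary checks, together with sources of known symbols at $O'$, thus
form a configuration model.  Its density evolution is
$u_{t+1}=g_{\beta'}(u_t)$, where $u_t$ is the probability of a known message
and $\beta'=\lim b'/L=\xi\tau^2/120$.  By~\eqref{eq:source} and
Lemma~\ref{lem:bottleneck}, $u_t$ exceeds $1-\theta$ after finitely many
rounds.  By local convergence, whp peeling leaves at most
$(\theta+o(1))N<\eta n$ variables.  They form a stopping set of $H_0$, which
is empty by Lemma~\ref{lem:sparse}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
First let $\delta\le\delta_1$, and put $s:=c_4\delta^2n$.  Call two checks
adjacent if they share a variable.  Let $H_n$ consist of the words $h_J$ with
$J$ connected and $|J|\le s$.  For large $n$ it contains $H_0$.  Its rows
have weight at most $rs$.  The adjacency graph has degrees below $\ell r$, so
there are at most $ms(e\ell r)^s$ rows.  By~\eqref{eq:scale}, both bounds
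have the required form.  Every witness for $v$ has a connected component that
is again a witness for $v$.  So Proposition~\ref{prop:finish} shows that
$H_n$ recovers $E$ whp.

If $\delta>\delta_1$, then $\Delta$ is bounded below.  After enlarging $c_+$
we may take all nonzero dual words.  As $\epsilon<\epsMAP$, the core has size
$o(n)$ whp, and it is empty by Lemma~\ref{lem:sparse}(ii).
\end{proof}

\subsection{Consequences for thresholds and ML-exactness}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Clearly $\epsBP\le\epsres\le\epsMAP$.  Let $0<\Delta<\epsMAP-\epsBP$.  If
$c_+\Delta<\omega$, then $H_{\le W_n}(C_n)$ eventually contains the matrix of
Theorem~\ref{thm:suf}, and decoding succeeds at $\epsBP+\Delta$.  If
$c_-\Delta>\omega$, then $W_n\le c_-\Delta n$ along a subsequence.  On it,
Theorem~\ref{thm:nec} leaves a residual of linear size.  The residual is
monotone in $\epsilon$, so both bounds follow.
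\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wex}]
Fix $\epsilon\in(\epsBP,\epsMAP)$ and $c:=\min\{c_-\Delta,a_0/2\}$.  By
Theorem~\ref{thm:suf}, $E_\epsilon$ is coverable whp.  By
Theorem~\ref{thm:nec}, its core for $H_{\le cn}(C_n)$ has at least $cn$
elements whp, and this core is a coverable stopping set.

For each graph that has an ML-exact matrix with at most $e^{cn}$ distinct
rows of weight above $cn$, let $H_n$ be such a matrix with repetitions
removed.  For the other graphs let $H_n=H_0$.  Whp $H_n$ fails on the
coverable set $E_\epsilon$, so the first kind of graph has probability
$o(1)$.  The upper bound on $\wex$ is~\cite[Theorem~3]{WA}.
\end{proof}

\subsection{The large-degree limit}

Give each node on one side of the graph a label in $\F_2^K$, with empirical
distribution $\mu$.  For a node $u$ on the other side, let $d$ be its degree,
and let $\Sigma_u$ be the sum of the labels across its edges.  Write
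$\mu^{*d}$ for the $d$-fold convolution of $\mu$.

\begin{lemma}\label{lem:parity}
For any prescribed values $(\sigma_u)$,
\begin{equation}
 \Prob\{\Sigma_u=\sigma_u\text{ for all }u\}
 \le(\ell n+1)^{2^K}\prod_u\mu^{*d}(\sigma_u).\label{eq:parity}
\end{equation}
Suppose that the labels are on the checks, $K\le2$, $\mu$ is within
$O(n^{-2/5})$ of uniform, and $\sum_u\sigma_u$ is $r$ times the sum of the
labels.  Then the probability is $(2^K+o(1))2^{-Kn}$, uniformly.
\end{lemma}

In parts (a) and (b) we condition on $E=E_\epsilon$, with
$|E|=(\epsilon+o(1))n$, and write
\[
 \Gamma(\omega):=(1-\epsilon)\,\ent\Bigl(\frac\omega{1-\epsilon}\Bigr)-\rho .
\]

\begin{proof}[Proof of Theorem~\ref{thm:large}(a)]
Choose $\omega\le\omega_\rho(\epsilon)+\gamma$ with $\omega<(1-\epsilon)/2$
and $\Gamma:=\Gamma(\omega)>0$.  Fix $v\in E$.  Let $\mathcal J$ consist of
the sets of $\lfloor m/2\rfloor$ checks.  Choose
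$w\in\{\lfloor\omega n\rfloor-1,\lfloor\omega n\rfloor\}$ with the parity of
$r\lfloor m/2\rfloor$.  Let $\mathcal W$ consist of the vectors $h$ of weight
$w$ with $h\cap E=\{v\}$, and let $Z$ count the $J\in\mathcal J$ with
$h_J\in\mathcal W$.  By Lemma~\ref{lem:parity},
\[
 \E Z=(2+o(1))|\mathcal J||\mathcal W|2^{-n}=2^{(\Gamma+o(1))n}.
\]

For the second moment, classify pairs $(J,J')$ by
$\vartheta:=1-2|J\triangle J'|/m$.  Fix $\vartheta_0<1$ with
$\ent((1-\vartheta_0)/2)<\Gamma$.
\begin{itemize}
\item Pairs with $|\vartheta|>\vartheta_0$ contribute at most
$2\cdot2^{m\ent((1-\vartheta_0)/2)}\,\E Z=o((\E Z)^2)$.
\item Suppose $n^{-2/5}<|\vartheta|\le\vartheta_0$.  The Fourier coefficients
of the joint label distribution $\mu$ are $1$, $\vartheta$ and twice
$O(1/n)$.  Hence
$\mu^{*\ell}(\sigma)\le\frac14(1+|\vartheta|^\ell+O(n^{-\ell}))$.  The
fraction of pairs with a given $\vartheta$ is at most
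$(m+1)e^{-m\vartheta^2/2}$.  For large $\ell$ we have
$n|\vartheta|^\ell\le m\vartheta^2/4$.  By~\eqref{eq:parity}, these pairs
contribute at most $n^{O(1)}e^{-mn^{-4/5}/4}(\E Z)^2=o((\E Z)^2)$.
\item Pairs with $|\vartheta|\le n^{-2/5}$ contribute at most
$(1+o(1))(\E Z)^2$, by the second part of Lemma~\ref{lem:parity}.
\end{itemize}
So $Z>0$ whp, uniformly in $v$.  Thus whp the first round recovers all but
$o(n)$ erased coordinates.  Lemma~\ref{lem:sparse}(ii) then shows that the
core is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(b)]
We may assume $\omega:=\omega_\rho(\epsilon)-\gamma>0$.  Choose
$\zeta\in(0,\gamma)$ so small that
\[
 \Gamma(\omega)+\ent(\zeta)+\log_2(1+\zeta)<0,\qquad
 12\zeta/\epsilon\le\omega .
\]
For even $\ell$ we have $h_J=h_{F\setminus J}$, and we consider only sets
with $|J|\le m/2$.  Call $J$ \emph{quiet} if $|h_J\cap E|\le\zeta n$ and
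$\wt(h_J)\le\omega n$.  Put $\vartheta:=1-2|J|/m$.  By~\eqref{eq:parity}, up
to a polynomial factor in upper bounds, the coordinates of $h_J$ may be
treated as independent bits of mean $q:=(1-\vartheta^\ell)/2$.

The expected number of quiet sets with $|\vartheta|^\ell\le\zeta$ is at most
$2^{(\Gamma(\omega)+\ent(\zeta)+\log_2(1+\zeta)+o(1))n}=o(1)$.  The number of
sets with $|\vartheta|^\ell>\zeta$ is at most
$2\cdot2^{m\ent((1-\zeta^{1/\ell})/2)}$, which is below $e^{\zeta n/8}$ for
large $\ell$.  If such a set has $q\ge3\zeta/\epsilon$, it is quiet with
probability at most $n^{O(1)}e^{-\zeta n/4}$.  So whp every quiet set has
$q<3\zeta/\epsilon\le1/4$.  Then $\vartheta>0$ and
$e^{-2\ell|J|/m}\ge\vartheta^\ell>1-6\zeta/\epsilon$, which gives
\[
 |J|\le s:=\frac{6\zeta n}{\epsilon r}.
\]

Suppose that peeling makes $j:=\lfloor\zeta n\rfloor$ steps, using the rows
$h_{J_1},\dots,h_{J_j}$.  These rows meet $E$ only in the $j$ recovered
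coordinates, so each $J_i$ is quiet.  They are triangular on those
coordinates, so the $J_i$ are linearly independent in $\F_2^F$.

Every set in their span has size at most $s$, by induction on the number of
summands.  Indeed, the sum of two such sets has size at most $2s\le m/2$ and
generates a word of weight at most $2rs\le\omega n$.  It is therefore quiet,
and so has size at most $s$.  But a binary space of dimension $j$ contains a
vector of weight at least $j$.  Thus $j\le s$, which is false for large $n$
when $r>12/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}(c)]
By Lemma~\ref{lem:local}, $k_n=\rho n+o(n)$ whp.  Apply (a) and (b) at an
erasure probability $\epsilon'$ close to $1-\rho$, with a small error
parameter.  Part (a) shows that $E_{\epsilon'}$ is coverable, and part (b)
shows that weight $k_n/2-\gamma n$ does not suffice to peel it.  This is the
lower bound.

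For the upper bound we use a classical fact~\cite{Gal,Yang}: there is
$d_0\in(0,\min\{\rho,1/2\})$, depending only on $\rho$, such that for all
large $\ell$ the minimum distance is at least $d_0n$ whp.

Let $I$ be a maximal coverable set.  For $j\notin I$, let $z_j$ be the
codeword with $j\in z_j\subseteq I\cup\{j\}$.  For $Q\subseteq I$, call $j$
\emph{biased} on $Q$ if $\bigl||z_j\cap Q|-|Q|/2\bigr|>\gamma|Q|/2$.  Fix $K$
with $K\gamma^2(1-\rho)/6>2$.  We claim that, for large $\ell$, whp fewer
than $K$ indices are biased, for every $I$ and every $Q\subseteq I$ with
$|Q|\ge m/3$.

Since $|I|\le m$, Hoeffding's inequality bounds the number of candidates for
$I$, $Q$ and $K$ biased vectors by
\[
 3^nn^K\bigl(2\cdot2^me^{-\gamma^2m/6}\bigr)^K .
\]
All nonzero combinations of these vectors have weight at most
$m+K\le(1-d_0)n$.  We need only consider candidates for which they also have
weight at least $d_0n$.  Use the $K$ vectors as labels on the variables.
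Every nontrivial Fourier coefficient of $\mu$ then has modulus at most
$1-2d_0$.  By~\eqref{eq:parity}, all $K$ vectors are codewords with
probability at most $n^{O(1)}2^{-Km}\bigl(1+2^K(1-2d_0)^r\bigr)^m$.  The
product of the two bounds tends to zero for large $r$, proving the claim.

Now let $S$ be a nonempty coverable set, and extend it to a maximal one $I$.
For $i\in I$, the vector
\[
 h^{(i)}:=\{i\}\cup\{j\notin I:\ i\in z_j\}
\]
is a dual word.  One of $S$ and $I\setminus S$ has at least $m/3$ elements.
If $S$ does, average $\wt(h^{(i)})$ over $i\in S$.  Otherwise fix $i\in S$,
and average $\wt(h^{(i)}+h^{(i')})$ over $i'\in I\setminus S$.  In both cases
each unbiased $j$ contributes at most $(1+\gamma)/2$ to the average, and
every word averaged meets $S$ exactly once.  Hence
$\wex(C_n)\le(1+\gamma)k_n/2+K+2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

For random regular LDPC codes, a fixed gain over the BP threshold by peeling
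costs both linear row weight and exponentially many rows.  The relative
weight and the exponent are each proportional to the gain.  In particular, no
parity-check matrix of subexponential size improves the threshold, whatever
its row weights.

For fixed degrees, our bounds match only up to constant factors.  We have not
shown that $\epsres$ has a slope at relative weight zero, or that
$\wex(C_n)/n$ converges.  Theorem~\ref{thm:large} gives exact constants only
in the limit of large degrees.  Finding them for a fixed ensemble such as
$(3,6)$ remains open.

\appendix

\subsection{Sparsity, localization and the residual graph}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $\kappa_0:=\min\{\kappa/(r+1),1/6\}$.  A set of $s$ nodes has at most
$\ell s$ variable half-edges.  Summing over the subsets of them that could be
matched inside the set, the expected number of $s$-sets spanning more than
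$(1+\kappa_0)s$ edges is, for small $s/n$, at most
\[
 \binom{n+m}{s}2^{\ell s}\bigl(O(s/n)\bigr)^{(1+\kappa_0)s}
 \le\bigl[O(1)\,(s/n)^{\kappa_0}\bigr]^s .
\]
The sum over $1\le s\le(r+1)\eta n$ is $o(1)$ if $\eta$ is small.

For (i), let $J$ have $j$ neighbors, so $j\le r|J|$.  The sum in (i) equals
$r|J|-j$, and $r|J|\le(1+\kappa_0)(|J|+j)$.  So the sum is at most
$(1+\kappa_0(r+1))|J|$.  For (ii), a stopping set of size $s$ and its
neighbors span $\ell s$ edges on at most $(1+\ell/2)s$ nodes.  This ratio is
at least $6/5>1+\kappa_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The counting idea is from the proof of the localization theorem
in~\cite{Zhu}.  Assume $\eta<1/(2r)$ and $\omega_0<1/2$.  If $|J|=\alpha m$,
the partners of $J$ form a uniform $\alpha\ell n$-subset of the variable
half-edges.  There are at least $2^{\ell n\ent(\alpha)}/(\ell n+1)$ such
subsets.

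Consider a uniformly random one among those with prescribed parities at all
variables.  At each variable, the indicator bit of largest entropy is
determined by the other $\ell-1$ bits.  By subadditivity and concavity, the
total entropy is at most $(\ell-1)n\ent(\alpha)$.  So the expected number of
$J$ of this size with $\wt(h_J)\le\omega_0n$ is at most
\[
 (\ell n+1)\,2^{n[\ent(\omega_0)-(1-\ell/r)\ent(\alpha)]}.
\]
For small $\omega_0$, this is exponentially small throughout
$\eta n<|J|<m-\eta n$.

Suppose that $|F\setminus J|\le\eta n$.  If $\ell$ is even, then
$h_J=h_{F\setminus J}$.  If $\ell$ is odd, then
$\wt(h_J)\ge n-r\eta n>\omega_0n$.  This proves the first claim.  As $\eta$
is arbitrary, only $2^{o(n)}$ sets $J$ have $h_J=0$, which proves the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:residual}]
The limit $|R|/n\to xy$ is the standard result on the terminal residual at a
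continuity point of density evolution~\cite[Lemma~6]{MMU}.  By local
convergence, $|R_t|/n\to\alpha_t(\epsilon)$, where $\alpha_t$ is continuous
and decreases to $xy$ as $t\to\infty$.  The limit is continuous on
$[\epsBP,\epsMAP]$, so the convergence is uniform by Dini's theorem.  Since
$R\subseteq R_t$, part (ii) follows.

By (ii), local statistics of $R$ can be computed from the limiting messages
on the tree.  There the messages entering a check are erasures independently
with probability $x$.  A check has $d\ge2$ neighbors in $R$ exactly when $d$
of these messages are erasures.  This gives the limits $\pi_d$.  A variable
is in $B$ exactly when it is unerased and each of its checks receives at
least two erasures.  So
$|B|/n\to(1-\epsilon)\Prob\{\Bin(r-1,x)\ge2\}^\ell$, which is bounded below
on our range.

For (iii), note that peeling uses only inactive checks.  Rematching the
half-edges of $R$ among their partners, or the ports among theirs, keeps the
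peeling sequence valid and keeps $R$ a stopping set.  It therefore preserves
$\cF$.  Finally, $B$ consists of the variables outside $R$ with no edge to an
inactive check.
\end{proof}

\subsection{Witness counts and near-critical estimates}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Whp $N\ge a_0n/2$ and $\nu_n:=2(\ell-1)M_2/L\le1-\delta/2$.  Assume this.
Implicit constants depend only on $(\ell,r)$.  Let $P_0(w)$ and $P_1(w)$ be
the even and odd parts of $(1+w)^\ell$.  By Lemma~\ref{lem:residual}(iii),
\[
 \E[Z_t\mid\cF]=\binom Lt^{-1}\cdot
 [z^t]\prod_{d\ge2}(1+z^d)^{M_d}\cdot[w^t]\,NP_1(w)P_0(w)^{N-1}.
\]
This vanishes for even $t$.  For odd $t$, a set of length $t$ contains a
check of odd degree at least three.  So, for $0<z,w\le1$, the two
coefficients are at most
\[
 z^{-t}\,mz^3\,e^{M_2z^2+mz^3}
 \qquad\text{and}\qquad
 w^{-t}\,2^\ell Nw\,e^{N\binom\ell2w^2+2^\ell Nw^4}.
\]
Put $u:=t/L\le1/\ell$, $z^2:=(\ell-1)u$ and $w^2:=u/(\ell-1)$.  Then
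\[
 zw=u,\qquad M_2z^2=\frac{\nu_nt}2,\qquad N\binom\ell2w^2=\frac t2,\qquad
 mz^3\cdot Nw=O(t^2).
\]
Also $\binom Lt\ge(L-t)^t/t!\ge u^{-t}e^{t-2ut}/(e\sqrt t)$.  Each of $mz^3$,
$Nw^4$ and $ut$ is $O(t\sqrt{t/n})$.  Multiplying gives
\[
 \E[Z_t\mid\cF]\le O(t^{5/2})
 \exp\bigl\{-(1-\nu_n)t/2+O(t\sqrt{t/n})\bigr\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
When $\xi=0$ we have $1-\psi(u)=y(x(1-u))/y$, and so
\[
 g_0(u)-u=(1-u)\Bigl(1-\frac{\chi(x)}{\chi(x(1-u))}\Bigr).
\]
The minimum of $\chi$ at $\xBP$ is unique and nondegenerate.  Hence, at
$x=\xBP$, the polynomial $(g_0(u)-u)/u^2$ is positive on $[0,1-\theta]$.

In general, $(g_0(u)-(1-\delta)u)/u^2$ is a polynomial whose coefficients are
continuous in $(x,\xi)$.  We can therefore fix $\xi,\delta_0,q>0$ such that,
for $\delta\le\delta_0$, it is at least $q$ on $[0,1-\theta]$ and
$3\xi<\pi_3$.  Since $1-\psi(u)-\beta\ge2\xi$,
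\[
 g_\beta(u)\ge u-\delta u+qu^2+(2\xi)^{\ell-2}\beta
 \ge u-\frac{\delta^2}{4q}+(2\xi)^{\ell-2}\beta .
\]
Take $c_3:=(2\xi)^{2-\ell}\max\{2,1/(2q)\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Let $p_j$ be the probability of reaching generation $j$.  Since
$\pi_2\le1/(\ell-1)$ and $\ell\ge3$,
\[
 p_{j+1}\le1-\Bigl(1-\frac{p_j}{\ell-1}\Bigr)^{\ell-1}\le p_j-\frac{p_j^2}4 .
\]
Thus $1/p_{j+1}\ge1/p_j+1/4$, which gives the first claim.

Let $Y_j$ be the size of generation $j$.  For $j\le2\lambda$ we have
$\E Y_j=(1-\delta)^j\in[1/2,1]$.  The offspring mean and variance are at most
one, so $\E Y_j^2\le1+j\le3\lambda$.  Let $Y$ count the marks in generations
$\lambda+1,\dots,2\lambda$.  Then $1/(2\lambda)\le\E Y\le1/\lambda$, and
\[
 \E Y^2\le\E Y+\lambda^{-4}\,
 \E\Bigl(\sum_{j=\lambda+1}^{2\lambda}Y_j\Bigr)^2\le\frac4\lambda .
\]
The second claim follows from $(\E Y)^2/\E Y^2\le p\le\E Y$.
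\end{proof}

\subsection{Parity probabilities}

\begin{proof}[Proof of Lemma~\ref{lem:parity}]
The labels received by the $\ell n$ half-edges are distributed as independent
samples from $\mu$, conditioned on the event $\mathcal T$ that their
empirical distribution is $\mu$.  Writing $\Prob_\mu$ for the unconditioned
law, the probability in question is
\[
 \prod_u\mu^{*d}(\sigma_u)\cdot
 \frac{\Prob_\mu\{\mathcal T\mid\Sigma_u=\sigma_u\text{ for all }u\}}
      {\Prob_\mu\{\mathcal T\}} .
\]
The method of types gives
$\Prob_\mu\{\mathcal T\}\ge(\ell n+1)^{-2^K}$, proving~\eqref{eq:parity}.

Under the further assumptions,
$\mu^{*j}(\sigma)=2^{-K}(1+O(n^{-2j/5}))$ for fixed $j$.  As $\ell\ge3$, the
product is $(1+o(1))2^{-Kn}$.  It remains to show that the ratio tends to
$2^K$.

Both before and after conditioning, the vector of label counts is a sum of
$n$ independent bounded lattice vectors, one per variable.  Before
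conditioning, the differences of the values of a summand generate the lattice
of integer vectors $(k_a)_{a\in\F_2^K}$ with $\sum_ak_a=0$.  After
conditioning, they generate the sublattice on which also $\sum_ak_aa=0$ in
$\F_2^K$.  Indeed, this sublattice is generated by the moves that replace two
labels $a,a'$ by $a+a',0$, and these moves are available because $\ell\ge3$.
It has index $2^K$.  The hypothesis on $\sum_u\sigma_u$ places the target
count in the correct coset.

For uniform $\mu$, any two labels at a variable stay independent and uniform
after conditioning on the sum of all $\ell$.  So the covariance of each
summand has the same nondegenerate limit in both cases.  Conditioning changes
the law of one label by $O(n^{-2(\ell-1)/5})$, and hence moves the total mean
away from the target by $O(n^{1/5})=o(\sqrt n)$.  The summands have at most
four distinct laws, each with finite support and converging to a fixed law
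with the same support.  The Fourier proof of the lattice local limit theorem
therefore applies uniformly.  The two Gaussian densities at the target agree
asymptotically, so the ratio tends to the lattice index $2^K$.
\end{proof}

\end{document}
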